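# A short proof of the rigidity of balanced minimal cycle complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oba proved that in a balanced minimal cycle complex, the vertices of any $k\ge3$ colours induce a graph that is rigid in $\mathbb R^k$. We give a short, self-contained proof. We place the $v$-th vertex at $t^vq_v$ and let $t\to0$. A solution of the limiting equations labels the facets by vectors, and one extremal choice shows that all labels are equal. The proof uses no edge contraction, Fogelsanger decomposition, vertex splitting or gluing. It also proves Fogelsanger's rigidity theorem, over any abelian group.

## 1. The theorem and its history

### Definitions

Fix an abelian group $\Gamma$. A *$(d-1)$-chain* is a formal sum $c=\sum_F c_FF$ of $d$-element subsets of a finite set, with $c_F\in\Gamma$. Its *support* is $\operatorname{supp}c=\{F:c_F\ne0\}$. It is a *cycle* if $\partial c=0$, where $\partial$ is the usual simplicial boundary map. A nonzero cycle is *minimal* if its restriction to a nonempty proper subset of its support is never a cycle.

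A *minimal $(d-1)$-cycle complex* is a simplicial complex $\Delta$ whose set of facets is the support of a minimal $(d-1)$-cycle $c$. Following [O1], we also allow $\Delta$ to be a single $(d-1)$-simplex. Pseudomanifolds are examples, with $\Gamma=\mathbb Z/2$. A *ridge* is a face with $d-1$ vertices. The complex is *balanced* if its graph has a proper colouring with $d$ colours. In that case each facet has one vertex of each colour.

Let $G=(U,E)$ be a graph and let $p:U\to\mathbb R^k$. An *infinitesimal motion* of $(G,p)$ is a family $(m_v)_{v\in U}$ of vectors in $\mathbb R^k$ such that
$$\langle m_w-m_v,\;p(w)-p(v)\rangle=0\qquad\text{for all }wv\in E.$$
It is *trivial* if $m_v=Ap(v)+b$ for some skew-symmetric matrix $A$ and some vector $b$. The framework $(G,p)$ is *infinitesimally rigid* if all its infinitesimal motions are trivial. The graph $G$ is *rigid in $\mathbb R^k$* if this holds for some $p$.

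If $p(U)$ contains $k$ affinely independent points, the trivial motions form a space of dimension $\binom{k+1}2$. Indeed, if $Ax+b$ vanishes at these points, then the skew-symmetric matrix $A$ has rank at most one, so $A=0$ and $b=0$.

The main theorem of [O1] is the following.

**Theorem 1** (Oba [O1, Theorem 4.1 and Corollary 4.4]). *Let $\Delta$ be a balanced minimal $(d-1)$-cycle complex with $d\ge3$. For every set $T$ of at least three colours, the graph induced by the vertices with colours in $T$ is rigid in $\mathbb R^{|T|}$. Consequently $2h_2(\Delta)\ge(d-1)h_1(\Delta)$.*

Here $h_1=f_0-d$ and $h_2=f_1-(d-1)f_0+\binom d2$, where $f_0$ and $f_1$ are the numbers of vertices and edges.

### Previous proofs

Kalai [K] derived lower bounds on face numbers from rigidity. Fogelsanger [F] proved that the graph of a minimal $(d-1)$-cycle complex is rigid in $\mathbb R^d$ for $d\ge3$. Goff, Klee and Novik [GKN] reduced the inequality in Theorem 1 to the rigidity statement for $|T|=3$. Klee and Novik [KN] proved that statement for normal pseudomanifolds, using Fogelsanger's theorem.

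The simplest proof of Theorem 1 that I know of is Oba's, which extends Fogelsanger's induction on the number of vertices. It rests on three results.

1. **Fogelsanger's decomposition** [O1, Lemma 3.2]. Given an edge, the complex is replaced by a sequence of minimal cycle complexes, possibly with new facets, having five properties. In particular, each piece remains minimal when the edge is contracted.
2. **Whiteley's vertex splitting lemma** [W], which undoes the contraction in each piece.
3. **The gluing lemma**, which reassembles the pieces.

The modern accounts of Fogelsanger's theorem in [CJT, §3] and [CJJT, §5.2.1], written for $\Gamma=\mathbb Z/2$, follow the same scheme. There are also Lefschetz theorems for cycles with coefficients in a field [APP, O2], which use the much heavier machinery of anisotropy in face rings.

### What is new

The contribution of this paper is a direct proof that needs none of these results. It works with the given complex throughout and constructs no smaller complexes to induct on. Its only inputs are $\partial\partial=0$ and elementary linear algebra. We prove the following statement.

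**Theorem 2.** *Let $d\ge k\ge3$ and let $\Delta$ be a minimal $(d-1)$-cycle complex over any abelian group. Let $U$ be a set of vertices with $|F\cap U|\ge k$ for every facet $F$, and let $G$ be the graph that $\Delta$ induces on $U$. Then $G$ is rigid in $\mathbb R^k$.*

*More precisely, $U$ can be numbered $1,\dots,n$ so that the following holds. If $q_1,\dots,q_n\in\mathbb R^k$ and any $k$ of them are linearly independent, then $G$ is infinitesimally rigid at*
$$p_t(v)=t^{\,v}q_v$$
*for all sufficiently small $t>0$.*

For example, one may take $q_v=(1,v,\dots,v^{k-1})$.

The first assertion is Oba's general form of the rigidity statement [O1, Lemma 4.2]. Its case $k=d$ is Fogelsanger's theorem, which is therefore proved here and not assumed. The second assertion is a by-product of the method: the vertices can be placed on arbitrary prescribed rays in general position.

## 2. Proof of Theorem 2

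Every ridge has at least $k-1$ vertices in $U$. We also use two immediate facts about cycles.

**(A)** *Partition the facets of $\Delta$ into two or more nonempty classes, and let $z_i$ be the boundary of the restriction of $c$ to class $i$. Then each $z_i$ is a nonzero cycle, supported on ridges of facets of class $i$. A ridge in the support of one $z_i$ is in the support of at least two.*

Indeed, $z_i\neq0$ by minimality, $\partial z_i=0$ because $\partial\partial=0$, and $\sum_i z_i=\partial c=0$. If $\Delta$ is a single simplex, there is no such partition and (A) is vacuous.

**(B)** *If $z$ is a cycle and $w\in R\in\operatorname{supp}z$, then some $R'\in\operatorname{supp}z$ contains $R\setminus\{w\}$ but not $w$.*

Otherwise the coefficient of $R\setminus\{w\}$ in $\partial z$ would be $\pm z_R\ne0$.

### Step 1. Number the vertices

Choose a facet $F_0$ and first number the vertices of $F_0\cap U$. They form a clique of size at least $k$.

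Suppose that the set $X$ numbered so far is not all of $U$. Partition the facets into those with $F\cap U\subseteq X$ and the rest. Both classes are nonempty, so by (A) some ridge $R$ lies in a facet of each class. Then $R\cap U\subseteq X$, and the facet of the second class is $R\cup\{v\}$ with $v\in U\setminus X$. Thus $v$ has at least $k-1$ neighbours in $X$. Give $v$ the next number and continue.

Now $U=\{1,\dots,n\}$. Let $N_v$ consist of $v$ and its smaller neighbours in $G$. By construction,
$$|N_v|\ge\min(v,k).\tag{1}$$

### Step 2. Let $t$ tend to zero

Consider an edge $wv$ with $w<v$. After division by $t^w$, its equation for an infinitesimal motion of $(G,p_t)$ is
$$\langle m_w-m_v,\;q_w-t^{\,v-w}q_v\rangle=0 .$$
At $t=0$ this linear system becomes
$$\langle m_v,q_w\rangle=\langle m_w,q_w\rangle\qquad\text{for all }v\in U,\ w\in N_v.\tag{2}$$
Let $M$ be the solution space of (2). A minor of the system that is nonzero at $t=0$ stays nonzero for small $t$. So for small $t>0$, the space of infinitesimal motions of $(G,p_t)$ has dimension at most $\dim M$. The points $p_t(1),\dots,p_t(k)$ are linearly independent, and hence affinely independent. It therefore suffices to prove that $\dim M\le\binom{k+1}2$.

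### Step 3. One vector fits every vertex

Fix $m\in M$. Say that a vector $b\in\mathbb R^k$ *fits* a vertex $w\in U$ if $\langle b,q_w\rangle=\langle m_w,q_w\rangle$. By (2), $m_v$ fits every vertex of $N_v$. Any $k$ of the $q_w$ form a basis, so two vectors that fit the same $k$ vertices are equal.

**Claim.** *Some vector $b$ fits every vertex of $U$.*

*Proof.* Label each facet $F$ with the vector $m_u$, where $u=\max(F\cap U)$. Since $F\cap U\subseteq N_u$, this label fits every vertex of $F\cap U$. So it is enough to show that all facets have the same label.

Suppose not, and partition the facets by label. By (A), each label $b$ gives a nonzero cycle $z_b$. Every vertex of $U$ that occurs in $z_b$ lies in a facet labelled $b$, so $b$ fits it.

Let $v$ be the **largest** vertex of $U$ that occurs in any of these cycles, and let $R\ni v$ be a ridge in the support of one of them. By (A), $R\in\operatorname{supp}z_b$ for at least two labels $b$. Choose such a label with $b\ne m_v$.

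Since $|R\cap U|\ge k-1\ge2$, there is a vertex $w\in R\cap U$ other than $v$. By (B), some ridge $R'\in\operatorname{supp}z_b$ contains $v$ but not $w$. The set
$$S=(R'\cap U)\cup\{w\}$$
has at least $k$ vertices. They all occur in $z_b$, so $b$ fits them. Each lies in a common face with $v$, namely $R$ or $R'$, and none is larger than $v$. Hence $S\subseteq N_v$, and $m_v$ fits them too. Therefore $b=m_v$, a contradiction. $\square$

### Step 4. Count dimensions

Let $L_v$ be the orthogonal complement in $\mathbb R^k$ of $\{q_w:w\in N_v\}$. By (1), $\dim L_v\le\max(k-v,0)$.

Let $m\in M$ and take $b$ as in the Claim. Both $m_v$ and $b$ fit every vertex of $N_v$, so $m_v-b\in L_v$ for all $v$. Thus
$$M\subseteq\{(b,\dots,b):b\in\mathbb R^k\}+(L_1\times\dots\times L_n),$$
and so
$$\dim M\le k+(k-1)+\dots+1=\binom{k+1}2 .$$
This proves Theorem 2. $\blacksquare$

The hypothesis $k\ge3$ is what allows the choice of $w$ in Step 3. It cannot be dropped: a 4-cycle is a balanced minimal 1-cycle complex, and it is not rigid in the plane.

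## 3. Proof of Theorem 1

Let $U$ be the set of vertices with colours in $T$. Every facet has exactly $|T|$ vertices in $U$, so Theorem 2 with $k=|T|$ gives the rigidity statement.

The inequality follows by the averaging argument of [GKN], which we include for completeness. Let $|T|=3$, and let the induced graph have $n_T$ vertices and $e_T$ edges. At $p_t$, its $e_T$ equations in $3n_T$ unknowns have a solution space of dimension $6$. Hence $e_T\ge3n_T-6$.

Sum this over all three-element sets of colours. Each edge is counted $d-2$ times and each vertex $\binom{d-1}2$ times, so
$$(d-2)f_1\ge3\binom{d-1}2f_0-6\binom d3 .$$
Multiplying by $2/(d-2)$ and rearranging gives
$$0\le2f_1-3(d-1)f_0+2d(d-1)=2h_2-(d-1)h_1 .\qquad\blacksquare$$

## 4. Sources of the ideas

Passing to a limit in which vertices coincide while edges keep a direction is a standard device. It underlies Whiteley's vertex splitting lemma [W] and Tay's proof of Laman's theorem [T], and a related limit is used in [LNPR]. Taking the boundary of part of a minimal cycle, as in (A), is also standard; see the connectivity argument in [CJT, §3]. The hypothesis on $U$ is Oba's, and the exchange of $R$ for $R'$ parallels an exchange of facets in [O1, Claim 4.3].

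The new step is to collapse all vertices in a single limit and to partition the cycle according to a solution of the limiting equations. The largest vertex on the boundaries of the parts then gives a contradiction at once. This replaces both the decomposition and the induction.

The later sections of [O1] study a separate question, realizations in coordinate subspaces, which is not treated here.
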